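\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algpseudocode}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rnd}{\mathit{round}}
\newcommand{\mycap}[1]{\textbf{\textit{#1}}}
\algtext*{EndFor}
\algtext*{EndIf}

\title{Optimal Locality-Preserving Hashing for Shifts\\ in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We construct locality-preserving hash functions for shifts that read $d$ bits of a random $k$-dimensional binary array and err with probability $O(d^{-2/k})$ for $k\le 3$. This matches the known lower bound and, for $k=2$, proves a conjecture of Boyle, Dinur, Gilboa, Ishai, Keller, and Klein. For $k\ge 4$ the error is $\tilde O(d^{-1/(k-2)})$, which is optimal up to a polylogarithmic factor when $k=4$.
\end{abstract}

\section{Introduction}

Locality-preserving hashing for shifts~\cite{LPHS} allows two parties who view the same array from adjacent positions to select the same position without communicating. For $x\in\{0,1\}^{\Z_n^k}$ and a vector $v$, define $x{\ll}v$ by $(x{\ll}v)[z]=x[z{+}v]$. A function $h\colon\{0,1\}^{\Z_n^k}\to\Z_n^k$ is a \emph{$k$-dimensional $(d,\delta)$-LPHS} if it can be evaluated by adaptively reading at most $d$ bits and, for a uniformly random $x$ and each unit vector $e_j$,
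$$\Pr[h(x)\ne h(x{\ll}e_j)+e_j]\le\delta .$$
The notion abstracts the distributed discrete logarithm problem, which underlies group-based homomorphic secret sharing~\cite{BGI}. Its multidimensional form is applied in~\cite{LPHS} to packed homomorphic secret sharing and to location-sensitive encryption.

The one-dimensional case is well understood. The protocol of Dinur et al.~\cite{DKK} has error $O(d^{-2})$ over large alphabets and gives $\tilde O(d^{-2})$ for bits.\footnote{Logarithms are binary, $\tilde O$ hides polylogarithmic factors, and hidden constants depend only on $k$.} In dimension $k$, min-hashing~\cite{Broder} over a cube gives $\tilde O(d^{-1/k})$, while the lower bound is $\Omega(d^{-2/k})$~\cite{LPHS}. For $k=2$, Boyle et al.~\cite{LPHS} achieved $\tilde O(d^{-7/8})$. They conjectured that $\tilde O(d^{-1})$ is attainable and proposed a candidate supported by heuristics and experiments. We know of no later improvement.

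We prove the conjectured bound by a different algorithm, with no logarithmic factors, and we also settle dimension three and, up to such factors, dimension four.

\begin{theorem}\label{Main}
Fix $k\ge1$. For all $d\ge2$ and $n\ge d^{2/k}\log^3 d$, there is an explicit $k$-dimensional $(d,\delta)$-LPHS with $\delta=O(d^{-2/k})$ if $k\le3$, and with $\delta=O((\log^3 d/d)^{1/(k-2)})$ if $k\ge4$.
\end{theorem}

The bounds for binary arrays compare as follows.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Dimension & Error & Note & Source\\
\hline
$k\ge1$ & $\Omega(d^{-2/k})$ & lower bound & Boyle et al.~\cite{LPHS}\\
$k\ge1$ & $\tilde O(d^{-1/k})$ & min-hashing & Boyle et al.~\cite{LPHS}\\
$k=1$ & $\tilde O(d^{-2})$ & & Dinur et al.~\cite{DKK}, Boyle et al.~\cite{LPHS}\\
$k=2$ & $\tilde O(d^{-7/8})$ & & Boyle et al.~\cite{LPHS}\\
\hline
$k\le3$ & $O(d^{-2/k})$ & optimal & Theorem~\ref{Main}\\
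$k=4$ & $\tilde O(d^{-1/2})$ & nearly optimal & Theorem~\ref{Main}\\
$k\ge5$ & $\tilde O(d^{-1/(k-2)})$ & & Theorem~\ref{Main}\\
\hline
\end{tabular}
\end{center}

For $k\ge5$ our bound does not meet the lower bound, and the right exponent remains open. If only $n\ge d^{2/k}$ is given, one can apply the theorem with $\lfloor d/\log^{3k/2}d\rfloor$ in place of $d$ and lose a polylogarithmic factor.

Our construction resembles the treatment of long factors in Kosolobov's Lempel-Ziv parser~\cite{Kosolobov}, which relies on the difference covers of~\cite{BurkhardtKarkkainen}. There, a sample of square-root size guarantees that two occurrences at an unknown offset share a sampled position, and the rest of the computation is centered at that position. Our algorithm has two analogous steps. Since our parties cannot tell which sample they share, we grow the cover from the data, so that two covers continue identically after they meet. The shared position then fixes the phase of a periodic sample, and each party \emph{returns} to the sample point next to its own origin. This return is the main new ingredient. It keeps the parties close after a failed attempt, so every attempt needs only a constant chance of success.

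Several ideas come from elsewhere. Merging walks are Pollard's kangaroos~\cite{Pollard}, and marked sites are the distinguished points of~\cite{OorschotWiener}. Walks at increasing scales are used in~\cite{DKK,LPHS}. Stacks of steps at the sites appear in~\cite{Wilson}, and shifted grids in~\cite{HochbaumMaass}. The special role of dimension four in the intersection of random walks is classical~\cite{Lawler}.

\subsubsection{Preliminaries.}
We write $[i..j]$ and $[i..j)$ for integer intervals. Points of $\Z^k$ are called \emph{sites}, and $|z|$ is the maximum norm of $z$. Congruences between sites are taken coordinatewise.

It is convenient to give every site $z$ several independent fair bits $\omega(z,0),\ldots,\omega(z,N{-}1)$; the second argument is called the \emph{layer}. A \emph{rule} $F$ is a deterministic procedure that is placed at a site $a$ without being told $a$. It reads bits $\omega(a{+}z,i)$ by specifying $z$ and $i$, and finally outputs a vector $y$; we put $F(a)=a+y$. The \emph{cost} of $F$ is the maximal number of bits read, and its \emph{radius} is the maximum of all $|z|$ and $|y|$. Its \emph{error} is $\max_j\Pr[F(0)\ne F(e_j)]$.

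\begin{lemma}\label{Embedding}
A rule with cost $d$, radius $\rho$, error $\delta$, and $N$ layers yields a $(d,\delta)$-LPHS for every $n\ge N(2\rho+2)$.
\end{lemma}
\begin{proof}
Use the bit $x[z+i(2\rho{+}2)e_1]$ as $\omega(z,i)$ and put $h(x)=F(0)\bmod n$. Then $h(x{\ll}e_j)+e_j=F(e_j)\bmod n$. Both evaluations stay in $[-\rho..\rho{+}1]^k$. On this cube distinct pairs $(z,i)$ correspond to distinct positions of $x$, so the simulated bits are independent. \qed
\end{proof}

The layers can equally be supplied by a shared random function whenever the sites of this cube have distinct names. This is the situation in the distributed discrete logarithm problem, where the name of $z$ is a group element $g_0g_1^{z_1}\cdots g_k^{z_k}$, so our bounds apply there as well.

For $k\le4$ and $D\ge2$, put $\lambda(D)=1$ if $k\le3$ and $\lambda(D)=\log D$ if $k=4$. Section~\ref{SectLong} handles ``long'' shifts of length up to $D$ with success probability $\Omega(1/\lambda(D))$. Section~\ref{SectShort} turns this into a small error for ``short'' unit shifts. Section~\ref{SectHigh} covers the dimensions $k\ge4$, and Section~\ref{SectLower} recalls the lower bound.

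\section{Long Shifts}\label{SectLong}

In this section $k\le4$ and $D\ge2$ is an integer.

\subsection{Main Tools}

Call $C\subset\Z^k$ a \emph{difference cover}~\cite{BurkhardtKarkkainen} for distance $D$ if the sets $a+C$ and $b+C$ intersect whenever $|a-b|\le D$. Counting pairs gives $|C|=\Omega(D^{k/2})$, and this size is attained by combining short and long moves.

\begin{example}
The set $\{0,1,2,3,6,9\}$, made of moves of lengths $1$ and $3$, is a cover for distance $9$ in $\Z$. Its $k$th Cartesian power is such a cover in $\Z^k$.
\end{example}

Parties reading $a+C$ and $b+C$ see a common site but cannot recognize it, so we ask for more. A rule $F$ is a \emph{$(D,\gamma)$-merging cover} if $\Pr[F(a)=F(b)]\ge\gamma$ whenever $|a-b|\le D$. Our merging cover has the size of an optimal difference cover. It is the trace of a random walk whose steps mix five lengths, which lets each step use only $O(1)$ bits.

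\medskip
\noindent\mycap{Parameters.} Put $t=\lceil D^{k/2}\rceil$ and $\Lambda=\sum_{m=1}^{2t}m^{1-k/2}$. Let $B\ge2$ be the least integer with $B^{4k}\ge16\Lambda$, and put $L=B^4$. Let $R$ be the least power of two with $R\ge100L\sqrt t$. For each $k\le4$ we have $\Lambda\ge t^{2-k/2}$ and $\Lambda=O(t^{2-k/2}\lambda(D))$. Since $L^k=\Theta(\Lambda)$, it follows that
\begin{equation}\label{EqR}
R\ge t^{2/k}\ge D,\qquad R^k=O(t^2\lambda(D)).
\end{equation}

\noindent\mycap{Steps.} A \emph{digit} is the number of ones among $512$ fair bits, minus $256$. A \emph{step} is a vector with $k$ independent coordinates, each of the form $\sum_{j=0}^4B^j\eta_j$ for independent digits $\eta_j$. The distribution of a step is symmetric, and each coordinate has variance at most $128\cdot\frac43L^2<171L^2$. Let $q_m$ be the probability that $m$ independent steps sum to zero.

\begin{lemma}\label{Returns}
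$\sum_{m=1}^{2t}mq_m\le\frac1{24}$.
\end{lemma}
\begin{proof}
A sum $S$ of $m$ digits is a centered binomial variable with $512m$ trials. Thus $\Pr[S=y]$ decreases with $|y|$ and is at most $\mu=1/(16\sqrt m)$.

We claim that $S$ falls in any given residue class modulo $B$ with probability at most $2\mu+1/B$. The class has at most two values $y$ with $|y|<B$. Every other value $y$ has probability at most the average over the block of $B$ consecutive integers that starts at $y$ and extends toward zero. These blocks are disjoint, which proves the claim.

A coordinate of the sum of $m$ steps equals $\sum_{j=0}^4B^jS_j$, where the $S_j$ are independent copies of $S$. For it to vanish, each of $S_0,\ldots,S_3$ must lie in a residue class determined by the preceding ones, and $S_4$ must take one determined value. This has probability at most
$$(2\mu+1/B)^4\mu\le8(16\mu^4+1/L)\mu=\tfrac12\bigl(2^{-12}m^{-5/2}+(L\sqrt m)^{-1}\bigr).$$
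Raising to the $k$th power and using convexity, we get $q_m\le\frac12(2^{-12}m^{-5/2}+(L\sqrt m)^{-k})$. Hence $\sum_m mq_m\le3\cdot2^{-13}+\Lambda/(2L^k)\le3\cdot2^{-13}+\frac1{32}<\frac1{24}$. \qed
\end{proof}

Put $\nu=\lceil\log t\rceil+2$. Consider three paths $X_0,\ldots,X_i$; $Y_0,\ldots,Y_j$; and $Z_0,\ldots,Z_t$ that start at the origin, where $i,j\le t$. We call this triple \emph{good} if
\begin{enumerate}
\item the sets $\{X_1,\ldots,X_i\}$, $\{Y_1,\ldots,Y_j\}$, $\{Z_0,\ldots,Z_t\}$ are pairwise disjoint;
\item all sites of the paths have norm at most $R$;
\item the path $Z$ visits at least $t/2$ distinct sites;
\item none of the paths visits a site more than $\nu$ times.
\end{enumerate}

\begin{lemma}\label{Good}
If all steps of the three paths are independent, then the triple is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
We bound the probability that each condition fails.

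1. By symmetry of the steps, $\Pr[X_r=Z_s]=q_{r+s}$. There are at most $m$ pairs $r\ge1$, $s\ge0$ with $r+s=m$. By Lemma~\ref{Returns}, the first and the third set intersect with probability at most $1/24$. The other two pairs of sets are handled in the same way, for a total of $1/8$.

2. By Kolmogorov's maximal inequality, one coordinate of one path leaves $[-R..R]$ with probability at most $171L^2t/R^2\le0.0171$. There are at most $12$ such coordinates, for a total below $0.21$.

3. The expected number of indices $s\in[1..t]$ at which $Z_s$ repeats an earlier site is at most $t\sum_{m\le t}q_m\le t/24$. By Markov's inequality, this number reaches $t/2$ with probability at most $1/12$.

4. A path returns to its current site within $t$ steps with probability at most $\sum_{m\le t}q_m\le1/24$. So $\nu$ successive returns have probability at most $24^{-\nu}$. The union bound over all starting moments gives $3(t+1)24^{-\nu}<0.02$.

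The four bounds sum to less than $1/2$. \qed
\end{proof}

\subsection{Algorithm for Long Shifts}

\noindent\mycap{Layers.} Every site $z$ stores the following in disjoint groups of layers:
\begin{itemize}
\item a \emph{jump} $J(z)$, uniform in $[-4R..4R)^k$;
\item a stack of steps $\xi(z,1),\ldots,\xi(z,\nu)$;
\item a \emph{mark string} of $\ell=\lceil\log(8t)\rceil$ bits.
\end{itemize}
The site is \emph{marked} if its mark string consists of zeros. Altogether we use $O(\log D)$ layers.

\medskip
\noindent\mycap{The algorithm.} Placed at $a$, the rule $F_D$ works as follows.
\begin{algorithmic}[1]
\State $z_0\gets a+J(a)$
\For{$i=0,1,\ldots,2t-2$}
  \State $c\gets|\{i'\le i\colon z_{i'}=z_i\}|$
  \If{$c>\nu$ \textbf{or} $|z_i+\xi(z_i,c)-z_0|>2R$} \textbf{break}\label{lst:break}
  \EndIf
  \State $z_{i+1}\gets z_i+\xi(z_i,c)$
\EndFor
\For{each distinct site $z$ among $z_0,z_1,\ldots$, in the order of first visits}
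  \State read the mark string of $z$ up to its first $1$ or its end\label{lst:mark}
  \If{line~\ref{lst:mark} has read more than $12t+\ell$ bits in total} \textbf{return} $a$
  \EndIf
  \If{$z$ is marked} \textbf{return} $z$
  \EndIf
\EndFor
\State \textbf{return} $a$
\end{algorithmic}
The sequence $z_0,z_1,\ldots$ is the \emph{trace} of $a$. Each revisit of a site takes the next step from its stack, so a repeated site does not trap the walk in a cycle.

\begin{lemma}\label{Cover}
The rule $F_D$ is a $(D,\Omega(1/\lambda(D)))$-merging cover. It has cost $O(D^{k/2})$, radius $O(D\lambda(D)^{1/4})$, and $O(\log D)$ layers.
\end{lemma}
\begin{proof}
The jump takes $O(\log R)$ bits, and the steps and marks take $O(t)$ bits. The radius is at most $6R$. By~\eqref{EqR}, these quantities are as claimed.

Fix $a\ne b$ with $|a-b|\le D\le R$, and let $u_0,u_1,\ldots$ and $v_0,v_1,\ldots$ be their traces. For $i,j\in[0..t)$, we say that the traces \emph{merge at $(i,j)$} if $u_{i+m}$ and $v_{j+m}$ are defined and equal for all $m\in[0..t]$, the sets
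$$U=\{u_0,\ldots,u_{i-1}\},\quad V=\{v_0,\ldots,v_{j-1}\},\quad W=\{u_i,\ldots,u_{i+t}\}$$
are pairwise disjoint, and $|W|\ge t/2$. In this case $\{v_0,\ldots,v_t\}\subset V\cup W$, so $i$ is the least index with $u_i\in\{v_0,\ldots,v_t\}$. The index $j$ is determined symmetrically. Thus, the traces merge at no more than one pair $(i,j)$.

\emph{The traces often merge.} Fix $i,j\in[0..t)$, a site $z$ with $|z-a|\le R$, and a good triple $(X,Y,Z)$ with $i$, $j$, and $t$ steps. Consider the event that the two traces begin as follows:
\begin{align*}
u&\colon\ z+X_i,\ldots,z+X_1,\ z+Z_0,\ldots,z+Z_t,\\
v&\colon\ z+Y_j,\ldots,z+Y_1,\ z+Z_0,\ldots,z+Z_t.
\end{align*}
On this event they merge at $(i,j)$. By conditions~2 and~4, line~\ref{lst:break} does not interrupt these beginnings.

The event prescribes the jumps $J(a)$ and $J(b)$. Both prescribed values have norm at most $3R$, so this has probability $(8R)^{-2k}$. It also prescribes $i$ stack entries in $U$, $j$ entries in $V$, and $t$ entries in $W$. Indeed, by condition~1, both walks enter $W$ without having visited any of its sites, so they use the same entries there. All $i+j+t$ entries are distinct and hence independent. Reversing a path does not change its probability, because the steps are symmetric. Therefore, the event has probability $(8R)^{-2k}$ times the probability of $(X,Y,Z)$ under independent steps.

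Different choices of $z$ and $(X,Y,Z)$ give disjoint events, and there are at least $(2R)^k$ choices of $z$. By Lemma~\ref{Good}, the traces merge at $(i,j)$ with probability at least $\frac12(2R)^k(8R)^{-2k}=\frac12(32R)^{-k}$. Summing over $(i,j)$, we find that they merge with probability at least $\frac12t^2(32R)^{-k}$.

\emph{Merged traces often give the same output.} Condition on a pair of traces that merge. The mark strings are independent of the traces, and $|U\cup V\cup W|<3t$. A site is marked with probability $2^{-\ell}\in(\frac1{16t},\frac1{8t}]$. So, with probability at least
$$\tfrac t2\cdot\tfrac1{16t}\cdot\bigl(1-\tfrac{3t}{8t}\bigr)>\tfrac1{64},$$
exactly one site $w$ of $U\cup V\cup W$ is marked and $w\in W$.

Condition on this event and on $w$. For each other site of the union, the expected number of bits up to the first $1$ of its mark string is at most $2$. By Markov's inequality, these numbers sum to at most $12t$ with probability at least $1/2$. In that case both parties reach $w$ within the budget and return it.

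Altogether $\Pr[F_D(a)=F_D(b)]\ge t^2(32R)^{-k}/256$, which is $\Omega(1/\lambda(D))$ by~\eqref{EqR}. \qed
\end{proof}

\section{Short Shifts}\label{SectShort}

We still assume $k\le4$. A merging cover fails most of the time, and a failure may leave the parties much farther apart than they started. We now undo this drift while almost always preserving the successes.

\subsection{Main Tools}

A site $p$ determines the periodic sample $p+\Delta\Z^k$. Denote by $\rnd_\Delta(a,p)$ the only point of this sample in the cube $a+[0..\Delta)^k$. Since $\rnd_\Delta(a,p)-a=(p-a)\bmod\Delta$, a rule placed at $a$ can compute this point from $p-a$ without reading any bits.

\begin{example}
Let $k=1$ and $\Delta=8$. If the parties at $0$ and $1$ have both reached $p=45$, they both return to $5$. If they have reached $p=48$, they return to $0$ and $8$. Among the eight residues of $p$, only this one separates them.
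\end{example}

\begin{lemma}\label{Round}
Let $\Delta\ge2$ and $b=a+e_j$. For any sites $p$ and $p'$, we have $|\rnd_\Delta(a,p)-\rnd_\Delta(b,p')|\le\Delta$. If $p$ is uniform modulo $\Delta$, then $\Pr[\rnd_\Delta(a,p)\ne\rnd_\Delta(b,p)]=1/\Delta$.
\end{lemma}
\begin{proof}
Both points lie in $a+[0..\Delta]^k$, which gives the first claim. For the second, the two points differ exactly when $\rnd_\Delta(a,p)$ lies outside $b+[0..\Delta)^k$. This happens exactly when the $j$th coordinates of $p$ and $a$ are congruent modulo $\Delta$. \qed
\end{proof}

\subsection{Algorithm for Short Shifts}

Let $D\ge2$ be a power of two, and write $\lambda=\lambda(D)$. By Lemma~\ref{Cover}, there is $\gamma\in(0,1]$ with $\gamma=\Omega(1/\lambda)$ such that $F_\Delta$ is a $(\Delta,\gamma)$-merging cover for all $\Delta\in[2..D]$. Placed at $a$, the rule $G_D$ works as follows.
\begin{algorithmic}[1]
\State $g\gets a$
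\For{$\Delta=2,4,8,\ldots,D$}
  \For{$\lceil2/\gamma\rceil$ iterations}
    \State $p\gets F_\Delta(g)$\label{lst:cover}
    \State read at $p$ a vector $\theta(p)$, uniform in $[0..\Delta)^k$\label{lst:phase}
    \State $g\gets\rnd_\Delta(a,\,p+\theta(p))$\label{lst:round}
  \EndFor
\EndFor
\State \textbf{return} $g$
\end{algorithmic}
Every execution of line~\ref{lst:cover} or~\ref{lst:phase} has its own layers, used nowhere else. The walk in line~\ref{lst:cover} starts from the current point $g$, so parties that already agree obtain the same $p$. The rounding in line~\ref{lst:round} refers to the original site $a$, so parties that disagree remain close.

\begin{lemma}\label{Amplified}
The rule $G_D$ has error $O(\lambda/D)$, cost $O(\lambda D^{k/2})$, radius $O(D\lambda^{1/4})$, and $O(\lambda\log^2D)$ layers.
\end{lemma}
\begin{proof}
Run the rule at $a$ and at $b=a+e_j$, and use primes for the variables of the second run. Consider an iteration with scale $\Delta$. Let $\varepsilon$ and $\varepsilon^+$ be the probabilities of $g\ne g'$ before and after it.

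Condition on the layers of all earlier iterations, which fix $g$ and $g'$. We have $|g-g'|\le\Delta$: initially the distance is $1$, and later this follows from Lemma~\ref{Round} because the scales do not decrease. If $g=g'$, then $p=p'$. Otherwise $p=p'$ with probability at least $\gamma$, since line~\ref{lst:cover} uses new layers. Hence $\Pr[p\ne p']\le(1-\gamma)\varepsilon$.

If $p=p'$, both runs read the same vector $\theta(p)$, which is uniform and independent of everything read before. By Lemma~\ref{Round}, line~\ref{lst:round} then separates them with probability $1/\Delta$. Therefore,
$$\varepsilon^+\le(1-\gamma)\varepsilon+1/\Delta .$$

Let $E_\Delta$ be the probability of $g\ne g'$ after all iterations with scale $\Delta$, and put $E_1=1$. Since $(1-\gamma)^{2/\gamma}\le e^{-2}<1/4$, the recurrence gives
$$E_\Delta\le\frac{E_{\Delta/2}}4+\frac1{\gamma\Delta}.$$
By induction, $E_\Delta\le2/(\gamma\Delta)$. Thus the error is at most $2/(\gamma D)=O(\lambda/D)$.

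By Lemma~\ref{Cover}, an iteration reads $O(\Delta^{k/2}+\log\Delta)=O(\Delta^{k/2})$ bits. There are $O(\lambda)$ iterations per scale and the costs grow geometrically, so the total is $O(\lambda D^{k/2})$. Each of the $O(\lambda\log D)$ iterations uses $O(\log D)$ layers. Finally, $|g-a|<D$ at all times, so the radius exceeds the largest radius of the rules $F_\Delta$ by less than $D$. \qed
\end{proof}

We can now prove Theorem~\ref{Main} for $k\le3$, where $\lambda=1$. We may assume that $d$ is large, as bounded $d$ is absorbed by the hidden constant. Choose a power of two $D=\Theta(d^{2/k})$ for which the cost of $G_D$ is at most $d$. The error is $O(d^{-2/k})$. Lemma~\ref{Embedding} requires a side length of $O(d^{2/k}\log^2d)$, which is at most $n$.

\section{High Dimensions}\label{SectHigh}

Let $k\ge4$, and let $K\ge2$ be an integer. Apply Lemma~\ref{Amplified} in dimension four with a power of two $D=\Theta(K\log K)$. The resulting rule $G$ has error $O(1/K)$, cost $O(K^2\log^3K)$, radius $O(K\log^{5/4}K)$, and $O(\log^3K)$ layers. We treat the remaining coordinates by min-hashing~\cite{Broder}.

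\medskip
\noindent\mycap{The algorithm.} Write $a=(a',a'')$ with $a'\in\Z^4$ and $a''\in\Z^{k-4}$. For each $y\in a''+[0..K)^{k-4}$, run $G$ from $(a',y)$ inside the slice $\Z^4\times\{y\}$. This gives a set $C_a$ of $Q=K^{k-4}$ \emph{candidates}, one per slice. At each candidate, read a \emph{priority} of $\lceil2k\log K\rceil$ bits from new layers. Return the candidate of least priority, breaking ties by $y-a''$.

\begin{lemma}\label{High}
This rule has error $O(1/K)$ and cost $O(K^{k-2}\log^3K)$.
\end{lemma}
\begin{proof}
The cost is $O(K^2\log^3K)$ for each of the $Q$ slices. Let $b=a+e_j$, and condition on $C_a$ and $C_b$, which are independent of the priorities. Two of the at most $2Q$ candidates have equal priorities with probability at most $2Q^2/K^{2k}\le1/K$. Without ties, the outputs differ only if the least priority in $C_a\cup C_b$ belongs to the symmetric difference $C_a\triangle C_b$. By symmetry of the priorities, this has probability at most $|C_a\triangle C_b|/Q$.

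If $j\le4$, the parties use the same slices, and their candidates in a given slice differ with probability $O(1/K)$. If $j>4$, they have the same candidate in every common slice, and each party has $Q/K$ slices of its own. In both cases the expected size of $C_a\triangle C_b$ is $O(Q/K)$. \qed
\end{proof}

For large $d$, choose $K=\Theta((d/\log^3d)^{1/(k-2)})$ so that the cost is at most $d$. Lemma~\ref{Embedding} requires a side length of $O(K\log^{17/4}K)$. This is $O(\sqrt d\log^{11/4}d)$ for $k=4$, and it is $o(d^{2/k})$ for $k\ge5$ because $1/(k-2)<2/k$. In both cases it is at most $n$, which completes the proof of Theorem~\ref{Main}.

\section{Lower Bound}\label{SectLower}

The optimality claims rest on the bound of Boyle et al. Its proof is the counting argument for difference covers, and we include it for completeness.

\begin{lemma}[see~\cite{LPHS}]
If $n\ge5d^{2/k}$, then every $k$-dimensional $(d,\delta)$-LPHS has $\delta\ge d^{-2/k}/(10k)$.
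\end{lemma}
\begin{proof}
Put $R=\lceil(4d^2)^{1/k}\rceil\le5d^{2/k}$, and let $v$ be uniform in $[0..R)^k$. The union bound along a path of unit shifts gives $\Pr[h(x)=h(x{\ll}v)+v]\ge1-kR\delta$.

Let $y$ be another uniformly random array, independent of $x$ and $v$. Denote by $P_x$ and $P_y$ the sets of positions that $h$ reads on $x$ and on $y$. Define $x'[z]=x[z]$ for $z\in P_x$, and $x'[z]=y[z{-}v]$ for all other $z$. Then $x'$ is uniform and independent of $v$, and $h(x')=h(x)$. If $P_x$ and $P_y+v$ are disjoint, then also $h(x'{\ll}v)=h(y)$.

For fixed $x$ and $y$, at most $d^2$ values of $v$ make these sets intersect, and at most one value satisfies $h(x)=h(y)+v$. Hence $1-kR\delta\le(d^2+1)/R^k\le1/2$, and so $\delta\ge1/(2kR)$. \qed
\end{proof}

\end{document}
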